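\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}{g_{\mathfrak a}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\ba}[1]{\underline{#1}}

\title{A short proof of the stability of Minkowski space-time\\ with a translation Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Huneau's stability theorem for Minkowski space-time with a space-like translation symmetry. The reduced problem is $2+1$ gravity coupled to a scalar field, where the whole curvature tensor is an algebraic function of the gradient of the field. We transport an orthonormal frame along a fixed outgoing vector field which crosses the light cone faster than light. The metric then solves transport equations and decays like $1/t$. The causal future of the support of the field can be treated without reference to the exterior, which is flat and is attached afterwards. No approximate solution is needed, and the estimates obtained are stronger than the original ones.
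\end{abstract}

\section{Introduction}

Let $g$ be a Lorentzian metric and $\phi$ a function on $\R_t\times\R^2$. The $3+1$ dimensional metric $e^{-2\phi}g+e^{2\phi}(dx^3)^2$ is Ricci flat exactly when
\begin{equation}\label{sys}
\Box_g\phi=0,\qquad R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi .
\end{equation}
This paper is about the stability of the solution $\phi=0$, $g=m$, where $m$ is the Minkowski metric.

The perturbations do not decay in $x^3$, so the theorems of Christodoulou and Klainerman \cite{ck} and of Lindblad and Rodnianski \cite{lr} do not cover them. For compact spatial sections of higher genus, future stability is due to Choquet-Bruhat and Moncrief \cite{cbm}. On $\R^2$, Huneau obtained existence for exponentially long times in \cite{h2}, and global existence for compactly supported $\phi$ in \cite{h3}. We know of no other proof of the latter result.

In \cite{h3} the metric solves wave equations whose sources decay too slowly. This is compensated by a time-dependent approximate solution and a generalized wave gauge, both adjusted to the solution during the bootstrap. Here we never write a wave equation for the metric.

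\subsection{Einstein equations in an orthonormal frame}

Write $g=m_{\alpha\beta}e^\alpha e^\beta$, let $X_\alpha$ be the frame dual to $e^\alpha$, and let $\omega=(\omega^\alpha{}_\beta)$ be the connection form, with $\omega_{\alpha\beta}=-\omega_{\beta\alpha}$. Greek indices run over $0,1,2$, Latin indices over $1,2$, and all are moved with $m$. For functions $\Phi_\alpha$, which stand for $X_\alpha\phi$, we set
\[
\varphi=\Phi_\alpha e^\alpha,\qquad D\Phi_\alpha=d\Phi_\alpha-\omega^\beta{}_\alpha\Phi_\beta,\qquad D_\beta\Phi_\alpha=(D\Phi_\alpha)(X_\beta),
\]
\begin{equation}\label{F}
F^{\alpha\beta}=2\varphi\wedge(\Phi^\alpha e^\beta-\Phi^\beta e^\alpha)-\Phi^\gamma\Phi_\gamma\,e^\alpha\wedge e^\beta .
\end{equation}
The tensor $F$ has the symmetries of a curvature tensor, and its Ricci contraction is $2\Phi_\alpha\Phi_\beta$. In dimension three a curvature tensor is, up to sign, the double dual of its Einstein tensor. Hence \eqref{sys} is locally equivalent to
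\begin{gather}
de+\omega\wedge e=0,\qquad d\omega+\omega\wedge\omega=F,\label{cartan}\\
D^\alpha\Phi_\alpha=0,\qquad D_\alpha\Phi_\beta=D_\beta\Phi_\alpha .\label{matter}
\end{gather}
If $e(V)$ and $\omega(V)$ are prescribed for some vector field $V$, contracting \eqref{cartan} with $V$ gives transport equations for $e$ and $\omega$.

This mechanism is well known. Menotti and Seminara \cite{ms} used it with radial fields to solve $2+1$ gravity by quadratures, and hyperbolic reductions in a frame were developed by Friedrich \cite{fr}. Alexakis and Carruth \cite{ac} reduced \eqref{sys} to a wave equation and Riccati equations in a null gauge. Luk, Oh and Warnick \cite{low} proved $3+1$ stability in a null gauge where the metric is obtained by integrating from a central geodesic. That radial integration gives better decay than a wave equation is already pointed out in \cite{h2} for Einstein--Rosen waves. To our knowledge, the choice of $V$ made below is new.

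\subsection{The initial data}

Let $(r,\theta)$ be polar coordinates, $s=t+r$ and $q=r-t$. Fix a smooth function $\chi(q)$, equal to $0$ for $q\le0$ and to $1$ for large $q$. Given $a(\theta)=a_0+a_1\cos\theta+a_2\sin\theta$ and $J(\theta)$, the asymptotic model of \cite{h2,h3} is
\[
\ga=-dt^2+dr^2+(r+\chi(q)a(\theta)q)^2d\theta^2+J(\theta)\chi(q)\,dq\,d\theta .
\]
We write $\mathring g$ for the same expression with $\chi$ replaced by $1$. We use the norms
\[
\|f\|_{H^l_\delta}=\sum_{|I|\le l}\big\|(1+r^2)^{(\delta+|I|)/2}\nabla^If\big\|_{L^2(\R^2)} .
\]
The Sobolev inequality on dyadic annuli gives $|f|\lesssim(1+r)^{-1-\delta}\|f\|_{H^2_\delta}$. Throughout, $R>0$, $0<\delta<1$ and $N\ge25$ are fixed, and $B(0,R)$ is the closed ball.

\begin{df}\label{data}
Data of size $\ep$ are values
\[
(\phi,\partial_t\phi)=(\phi_0,\phi_1),\qquad g=\ga+g_0,\qquad \partial_tg=\partial_t\ga+g_1
\]
at $t=0$ which satisfy the constraint equations of \eqref{sys}, such that $\phi_0,\phi_1$ are supported in $B(0,R)$ and
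\[
\|\phi_0\|_{H^{N+2}}+\|\phi_1\|_{H^{N+1}}+|a_0|+|a_1|+|a_2|+\|J\|_{H^{N+1}(\mathbb S^1)}+\|g_0\|_{H^{N+1}_\delta}+\|g_1\|_{H^N_{\delta+1}}\le\ep .
\]
\end{df}

The data evolved in \cite{h3} come from the following solution of the constraint equations. It is proved in \cite{h1} and \cite[Theorem 1.3]{h2}, which we apply with $N+1$ in place of $N$.

\begin{thm}\label{constraints}
Let $\phi_0,\phi_1$ be supported in $B(0,R)$, with $\|\phi_0\|_{H^{N+2}}+\|\phi_1\|_{H^{N+1}}\le\ep$ and $\ep$ small. There are $a,J,g_0,g_1$, of size $O(\ep^2)$ in the above norms, which complete them to data of size $2\ep$.
\end{thm}

We use no other result from \cite{h1,h2,h3}.

\subsection{Some basic tools}

Implicit constants may depend on $R,\delta,N,\chi$ and on the exponent $\rho$ introduced below. In this introduction, $Z^l$ stands for any product of at most $l$ of the fields
\[
\partial_\mu,\qquad S=t\partial_t+x^j\partial_j,\qquad L_j=x_j\partial_t+t\partial_j,\qquad \Omega=x_1\partial_2-x_2\partial_1 ,
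\]
and $L^2$ norms are taken at fixed time with respect to $dx$.

\paragraph{Klainerman--Sobolev inequality} We have (see \cite{kl} and \cite[Proposition 6.5.1]{ho})
\begin{equation}\label{ks}
(1+s)^{\frac12}(1+|q|)^{\frac12}|f(t,x)|\lesssim\sum\|Z^2f(t)\|_{L^2}.
\end{equation}

\paragraph{Symmetric hyperbolic systems} Consider $A^\mu(t,x,v)\partial_\mu v=B(t,x,v)$, with smooth coefficients, $B(t,x,0)=0$, $A^\mu$ symmetric and $A^0$ uniformly positive. Data in $H^n(\R^2)$, $n\ge3$, give a unique local solution with $\partial_t^lv\in C_tH^{n-l}$ for $l\le n$. It continues as long as it is bounded in $C^1$ and $A^0$ stays uniformly positive. On a fixed time interval, small data give a solution bounded in these norms by a multiple of the norm of the data. See \cite{ka} and \cite[Chapter 2]{ma}. At the top order, our energy and transport identities are justified by Friedrichs mollifiers, and pointwise inequalities hold almost everywhere.

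\paragraph{Interpolation} On a fixed box, the Landau--Kolmogorov inequality reads
\begin{equation}\label{lk}
\|f\|_{C^l}\lesssim\|f\|_{C^{l_0}}^{1-\kappa}\|f\|_{C^{l_1}}^{\kappa},\qquad l=(1-\kappa)l_0+\kappa l_1,\quad 0<\kappa<1 .
\end{equation}

\paragraph{Dilations} The next remark is what we need at the axis $r=0$.

\begin{lm}\label{dil}
Let $B\subset\R^2$ be a ball centred at $0$. The maps $f\mapsto f(c\,\cdot)$, $0<c\le1$, are uniformly bounded on $C^l(B)$, and on $H^l(B)$ if $l\ge2$.
\end{lm}
\begin{proof}
The first claim is clear. In $L^2$, a derivative of order $i\ge1$ gains the factor $c^{i-1}$. For $i=0$ we use $H^2\subset L^\infty$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{main}
Let $\rho>0$. If $\ep$ is small enough, any data of size $\ep$ have a development $(g,\phi)$ which solves \eqref{sys} on $[0,\infty)\times\R^2$, satisfies $|g-m|\lesssim\ep$, and is future causally geodesically complete. Let $C$ be the causal future of $B(0,R)$ and $\bar C$ its complement.

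In $C$ we have $(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)$ and
\begin{gather}
|g-m|\lesssim\frac{\ep}{1+s},\qquad |\phi|\lesssim\frac{\ep}{(1+s)^{\frac12}(1+|q|)^{\frac12}},\label{main1}\\
\|\one_C\,\partial Z^{N+1}\phi\|_{L^2}+\|\one_C\,Z^{N+1}(g-m)\|_{L^2}\lesssim\ep(1+t)^\rho .\label{main2}
\end{gather}
In $\bar C$ we have $\phi=0$, and there are coordinates $(t',x')$ on $\bar C$ in which $g=\mathring g$. In these coordinates
\begin{equation}\label{main3}
\|\one_{\bar C}(1+|q'|)^2\,\partial Z^N(g-\ga)\|_{L^2}\lesssim\ep(1+t')^{-\frac12}.
\end{equation}
\end{thm}

\paragraph{Comments on Theorem \ref{main}}
\begin{itemize}
\item The main theorem of \cite{h3} has the same hypotheses on $(\phi_0,\phi_1)$ and $N$. For $\ep\ll\rho\ll\sigma\ll\delta$ and $\delta-2\sigma>\frac12$, it gives a global solution such that
\[
|g-m|\lesssim\ep(1+s)^{-\frac12+\rho},\qquad|\phi|\lesssim\ep(1+s)^{-\frac12}(1+|q|)^{-\frac12+4\rho}\qquad\text{in }C.
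\]
It also bounds by $\ep(1+t)^{2\rho}$ the $L^2$ norms of $\partial Z^N\phi$, $\partial^2Z^N\phi$ and $(1+|q|)^{-\frac12-\sigma}\partial Z^N(g-m)$ in $C$, and that of $(1+|q|)^{1+\delta-2\sigma}\partial Z^N(g-\ga)$ in a second chart on $\bar C$. Since the $\partial_\mu$ are among the fields $Z$, all of this follows from Theorems \ref{constraints} and \ref{main}.
\item Our coordinates are not generalized wave coordinates. We make no claim about the particular gauge constructed in \cite{h3}.
\end{itemize}

\subsection{Sketch of the proof}

After a translation of time, we prescribe $e(V)$ and $\omega(V)$ for
\[
V=\partial_t+\frac4t\,x^j\partial_j .
\]
Three features of this field are used.
\begin{itemize}
\item It is transverse to the slices $t=\mathrm{const}$. The reduced system is symmetric hyperbolic, accepts any data, and loses no derivative.
\item Its flow stretches space, so the components of a transported one-form are damped like $t^{-4}$. The initial gauge is forgotten, and the coordinates become Minkowskian at time-like infinity with no adjustment.
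\item Its integral curves go from $r\le t/8$ to the light cone while $t$ doubles. The curvature has size $\ep^2t^{-1}(1+|q|)^{-3}$, and two integrations across the cone give $g-m=O(1/t)$. Nothing is transported inwards, so the deficit angle plays no role in $C$.
\end{itemize}
Section \ref{secgauge} sets up the gauge and Section \ref{secboot} the bootstrap. We need one null structure (Section \ref{secstr}). It improves the components of $e$ which play the part of $g_{LL}$ in \cite{lr}. We then estimate the metric (Section \ref{secmetric}), and obtain the decay of $\phi$ from the flat wave equation (Section \ref{seclinf}). A single energy estimate closes the argument (Section \ref{secenergy}). Appendix \ref{ext} attaches the flat exterior, and Appendix \ref{ini} prepares the initial frame.

\section{The outflow gauge}\label{secgauge}

\subsection{Notation}

We may assume $\rho\le\frac1{50}$. \emph{From now on time is translated so that the data are given at $t_0=R+2$.} We set
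\[
t_1=t_0+1,\qquad t_2=8t_1,\qquad n=N+1,\qquad k=\lfloor (n+1)/2\rfloor ,
\]
and we consider, in $\{t\ge t_0\}$, the regions
\[
\I=\{r\le t/2\}\ \subset\ \K=\{r\le t-1\}\ \subset\ \D=\{r\le2t\}.
\]
Let $y=x/t$ and $\ell=(\ell_\mu)=(1,-y_1,-y_2)$. For $r<t$ let
\[
p=\sqrt{1-|y|^2},\qquad u=tp^2 .
\]
In $\K$ we have $1\le t-r\le u\le2(t-r)$. There $t$ and $u$ are comparable to the weights $1+s$ and $1+|q|$ of Theorem \ref{main}.

Henceforth $Z$ denotes one of $S,L_1,L_2,\Omega$, and
\[
|f|_l=\sum_{|I|\le l}|Z^If| .
\]
For forms we sum over Cartesian components. We write $\|\cdot\|$ for the $L^2$ norm on a time slice of $\K$. The functions $Zy_j$, $Zt/t$ and $Zu/u$ are polynomials in $y$. Hence powers of $t,u,p$ and polynomials in $y$ can be moved out of $|\cdot|_l$. Also $|fh|_n\lesssim|f|_k|h|_n+|f|_n|h|_k$. We will use the identities of the semi-hyperboloidal frame \cite{lm}:
\begin{equation}\label{frame}
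\partial_t=\frac1u(S-y^jL_j),\qquad \partial_\mu=\ell_\mu\partial_t+\frac1t\delta_\mu^jL_j .
\end{equation}
They give $|\partial f|_l\lesssim u^{-1}|f|_{l+1}$ in $\K$. In particular, in $\K$ the quantity $|f|_l$ controls all the expressions $Z^lf$ of the introduction.

\subsection{The reduced system}

We write $e^\alpha=dx^\alpha+E^\alpha$, $E_\mu=E(\partial_\mu)$ and $\omega_\mu=\omega(\partial_\mu)$. The following lemma is proved in Appendix \ref{ini}.

\begin{lm}\label{lmini}
Along $B_0=\{t=t_0,\ r\le2t_0\}$ there is an orthonormal coframe for the given metric with the following properties. Let $\omega_j$ be the tangential components of the Levi-Civita connection, and define $\Phi$ by $\varphi=\phi_1dt+d\phi_0$. Then $E_\mu$, $\omega_j$ and $\Phi$ are $O(\ep)$ in $H^n(B_0)$, and the pull-back of \eqref{cartan} to $B_0$ holds.
\end{lm}

We extend $\Phi$ by zero, and $E_\mu,\omega_j$ to functions on $\R^2$ with fixed compact support and comparable norms. Our gauge conditions are
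\begin{equation}\label{gauge}
\omega(V)=0,\qquad E(V)=V\xi,\qquad\text{where } V=\partial_t+4y^j\partial_j .
\end{equation}
The only purpose of $\xi=(\xi^\alpha)$ is to match the given lapse and shift. We solve the flat equation $\Box\xi'=0$ with data $(0,E(V))$ at $t_0$, and we multiply $\xi'$ by a cut-off in $t$, equal to $1$ near $t_0$ and to $0$ for $t\ge t_1$, to obtain $\xi$. The conditions \eqref{gauge} express $\omega_0$ and $E_0$ in terms of the spatial components, and they return the given $E_0$ at $t=t_0$.

The reduced system is
\begin{gather}
\Big(V+\frac4t\Big)\omega_i=F(V,\partial_i),\qquad \Big(V+\frac4t\Big)(E_i-\partial_i\xi)=\omega_i\,e(V),\label{red1}\\
D_0\Phi_0=D_1\Phi_1+D_2\Phi_2,\qquad D_0\Phi_j=D_j\Phi_0 .\label{red2}
\end{gather}
For a one-form $f$ with $f(V)=0$ we have $df(V,\partial_i)=(\mathcal L_Vf)_i=(V+4/t)f_i$. So \eqref{red1} is the contraction of \eqref{cartan} with $V$.

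In \eqref{red2} we multiply $E$ by a cut-off equal to $1$ for $t-r\ge\frac54$ and to $0$ outside $\K$. This will turn out to have no effect. We take $\omega_i$, $E_i-\partial_i\xi$, $\Phi$, $\xi'$ and $\partial\xi'$ as unknowns. The system is then symmetric hyperbolic as long as $E$ is small in $\K$. Supports remain bounded on bounded time intervals, so the growth of $V$ in $x$ is harmless. For small $\ep$ the solution therefore exists on $[t_0,t_2]$, and there
\begin{equation}\label{local}
\sum_{l\le n}\|\partial_t^l(E,\omega,\Phi)\|_{H^{n-l}}\lesssim\ep .
\end{equation}

\subsection{Propagation of the constraints}

\begin{lm}\label{lmprop}
Consider a solution of the reduced system on $[t_0,T]$, with $E$ small in $\K$ and $\Phi$ supported in $\{t-r\ge\frac32\}$. Then \eqref{cartan} and \eqref{matter} hold in $\D\cap\{t\le T\}$. Moreover $\varphi=d\phi$, where $\phi$ is supported in $\{t-r\ge\frac32\}$ and has the initial data $(\phi_0,\phi_1)$.
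\end{lm}

\begin{proof}
The cut-off equals $1$ near the support of $\Phi$. Consider the two-forms
\[
\mathcal T=de+\omega\wedge e,\qquad\mathcal R=d\omega+\omega\wedge\omega-F,\qquad\mathcal B=D\Phi_\alpha\wedge e^\alpha=d\varphi-\Phi_\alpha\mathcal T^\alpha .
\]
The reduced system says that $i_V\mathcal T$, $i_V\mathcal R$, $i_{X_0}\mathcal B$ and $D^\alpha\Phi_\alpha$ vanish. The three forms pull back to zero on $B_0$. Since $V$ and $X_0$ are transverse to $B_0$, they vanish there.

Let $D$ denote the exterior covariant derivative of $\omega$. From \eqref{F} we get $F^\alpha{}_\beta\wedge e^\beta=0$, so
\[
D\mathcal T=\mathcal R\wedge e,\qquad D\mathcal R=-DF,\qquad d\mathcal B=-\Phi_\beta\mathcal R^\beta{}_\alpha\wedge e^\alpha-D\Phi_\alpha\wedge\mathcal T^\alpha .
\]
In $DF$, the terms where $D$ falls on $e$ are linear in $\mathcal T$. By double duality, the other terms are the dual of
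\[
D^\alpha(2\Phi_\alpha\Phi_\beta-m_{\alpha\beta}\Phi^\gamma\Phi_\gamma)=2\Phi^\alpha(D_\alpha\Phi_\beta-D_\beta\Phi_\alpha),
\]
which is linear in $\mathcal B$. By Cartan's formula, $\mathcal L_V\mathcal T$, $\mathcal L_V\mathcal R$ and $\mathcal L_{X_0}\mathcal B$ are therefore linear in $(\mathcal T,\mathcal R,\mathcal B)$, with bounded coefficients. Followed to the past, the curves of $V$ stay in $\D$, and those of $X_0$ either reach $B_0$ or leave the support of $\mathcal B$. Gronwall's lemma, applied to the supremum of $|\mathcal T|+|\mathcal R|+|\mathcal B|$ on the slices of $\D$, shows that the three forms vanish. Thus $\varphi$ is closed. We take for $\phi$ its primitive which vanishes for $t-r\le\frac32$.
\end{proof}

\section{Bootstrap assumptions and proof of Theorem \ref{main}}\label{secboot}

\subsection{Bootstrap assumptions}

Let $\eta=C_0\ep$, where $C_0\ge1$ is to be chosen, and set
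\[
\lambda=\eta\,t^{-\frac12}u^{-\frac32},\qquad U=|\Phi|_n+|E|_n,\qquad\ba\Phi_j=\Phi_j+y_j\Phi_0 .
\]
The components $\ba\Phi$ correspond to the good derivatives $t^{-1}L_j\phi$. We assume that the solution exists on $[t_0,T]$, with $T\ge t_2$, and that in $\K\cap\{t\le T\}$
\begin{gather}
|\Phi|_k+p^{-2}|\ba\Phi|_k\le\lambda,\qquad|E|_k\le\frac\eta t,\label{boot1}\\
\|U\|\le\eta t^\rho,\qquad\int_{t_0}^t\big\|(tp)^{-\frac12}|\ba\Phi|_n\big\|^2\le\eta^2t^{2\rho}.\label{boot2}
\end{gather}
In a time integral of norms, the weights are evaluated on the slice being integrated. Implicit constants do not depend on $C_0$ or $T$, and $\eta$ is as small as we wish. We will recover these bounds with $\eta$ replaced by a multiple of
\[
\eta'=\ep+\eta^{\frac32}\lesssim\eta .
\]

\subsection{Proof of Theorem \ref{main}}

The next four propositions hold under \eqref{boot1} and \eqref{boot2}, for $t\le T$. For $t\le t_2$ their estimates follow from \eqref{local}. We write $E^\parallel$ for the pair of one-forms $(E^0,\,y_jE^j)$.

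\begin{prp}\label{prpmetric}
In $\K$ we have
\begin{gather}
|E|_k+|\omega|_k\lesssim\frac{\eta'}t,\qquad|E^\parallel|_k\lesssim\frac{\eta'\ln t}{t^2},\label{mlow}\\
\big\||E|_n\big\|+t^{\frac12}\big\||\omega|_n\big\|\lesssim\eta't^\rho,\label{mhigh}\\
\int_{t/2}^t\big\|u^{-1}|E^\parallel|_n\big\|^2\lesssim\eta'^2t^{2\rho}\qquad(t\ge t_2).\label{mflux}
\end{gather}
\end{prp}

\begin{prp}\label{prpcone}
We have $\operatorname{supp}\Phi\subset C\subset\{t-r\ge\frac32\}$, so Lemma \ref{lmprop} applies. In $\D$,
\begin{equation}\label{mext}
|E|+t|\omega|+t|\omega(S)|\lesssim\eta'.
\end{equation}
\end{prp}

These two propositions are proved in Section \ref{secmetric}.

\begin{prp}\label{prplinf}
We have $|\phi|_{k+1}\lesssim\eta'(tu)^{-\frac12}$ and $|\Phi|_k+p^{-2}|\ba\Phi|_k\lesssim\eta't^{-\frac12}u^{-\frac32}$.
\end{prp}

\begin{prp}\label{prpenergy}
We have $\displaystyle\big\||\Phi|_n\big\|^2+\int_{t_0}^t\big\|(tp)^{-\frac12}|\ba\Phi|_n\big\|^2\lesssim\eta'^2t^{2\rho}$.
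\end{prp}

These are proved in Sections \ref{seclinf} and \ref{secenergy}.

\begin{proof}[Proof of Theorem \ref{main}]
We take $C_0$ large and then $\ep$ small. By \eqref{local}, the bootstrap assumptions hold for $T=t_2$. By the propositions, whenever they hold, they hold with $\eta/2$ in place of $\eta$. Moreover $(E,\omega,\Phi)$ is bounded in $C^1$ on $\K$, and $E$ is small there. Outside $\K$ we have $\Phi=0$, and \eqref{red1} is linear, so the solution is bounded in $C^1$ on bounded time intervals. By continuation, it is global and satisfies all the above estimates.

In $\D$, the metric $g=m_{\alpha\beta}e^\alpha e^\beta$ is Lorentzian by \eqref{mext}, and $(g,\phi)$ solves \eqref{sys} by Lemma \ref{lmprop}. It induces the given data on $B_0$, because $e$ and $\omega_j$ determine the two fundamental forms. In $\K$ we have $|g-m|_l\lesssim|E|_l$ for $l=0$ and $l=n$. Since $\partial_\mu\phi=\Phi_\alpha e^\alpha_\mu$, we also have $|\partial\phi|_n\lesssim U$. This proves \eqref{main1} and \eqref{main2}. The remaining statements are given by Proposition \ref{prpext}.
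\end{proof}

\section{Structure of the equations}\label{secstr}

Let $\omega^\parallel=y^j\omega^0{}_j$ and $F^\parallel=y^jF^0{}_j$. For $t\ge t_1$ we have
\[
e(V)=(1,4y),\qquad\omega_0=-4y^i\omega_i,\qquad E_0=-4y^iE_i,
\]
so it is enough to estimate spatial components. Since $Vy=3y/t$ and $\omega_{\alpha\beta}$ is antisymmetric, \eqref{red1} contains the closed subsystem
\begin{equation}\label{par}
\Big(V+\frac1t\Big)\omega^\parallel_i=F^\parallel(V,\partial_i),\qquad
\Big(V+\frac4t\Big)E^0_i=4\omega_i^\parallel,\qquad
\Big(V+\frac1t\Big)(y_jE^j_i)=\omega_i^\parallel .
\end{equation}
Since $\omega(S)=-3t\,y^i\omega_i$, it also gives
\begin{equation}\label{omS}
V\big(\omega(S)\big)=F(V,S).
\end{equation}
The sources of these equations are null forms.

\begin{lm}\label{lmnull}
In $\K$ we have
\begin{gather*}
|F|_k\lesssim\lambda^2,\qquad|F^\parallel|_k+t^{-1}|F(V,S)|\lesssim p^2\lambda^2,\\
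|F|_n\lesssim\lambda U,\qquad|F^\parallel|_n\lesssim\lambda\big(|\ba\Phi|_n+p^2U\big).
\end{gather*}
\end{lm}

\begin{proof}
Suppose first that $\ba\Phi=0$. Then
\[
\varphi=\Phi_0(e^0-y_je^j),\qquad\Phi^0y_je^j-y_j\Phi^je^0=\varphi-p^2\Phi_0e^0,\qquad\Phi^\gamma\Phi_\gamma=-p^2\Phi_0^2,
\]
and \eqref{F} gives $F^\parallel=-p^2\Phi_0^2\,e^0\wedge y_je^j$. In general $F^\parallel$ is a quadratic form in $(\Phi_0,\ba\Phi)$. It is therefore a sum of terms $p^2\Phi\Phi\,e\wedge e$ and $\ba\Phi\Phi\,e\wedge e$, with coefficients polynomial in $y$. Similarly $F$ is a sum of terms $\Phi\Phi\,e\wedge e$. The product rule and \eqref{boot1} give the bounds on $F$ and $F^\parallel$.

Finally $F(V,S)=-3tF(\partial_t,y^j\partial_j)$. Replacing $\partial_\mu$ by $X_\mu$ makes an error $O(t|E|\lambda^2)$, and $|E|\le1/t\le p^2$. By the pair symmetry of $F$, we have $F_{\alpha\beta}(X_0,y^jX_j)=y^jF_{0j}(X_\alpha,X_\beta)=O(|F^\parallel|)$.
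\end{proof}

\section{Estimates for the metric}\label{secmetric}

The integral curve of $V$ through $P=(t,x)$ is
\[
z\longmapsto P_z=\big(z,(z/t)^4x\big),
\]
and $y(P_z)=(z/t)^3y(P)$. We set $A_l=|E|_l+t|\omega|_l$.

\subsection{Away from the light cone}

\begin{lm}\label{lminner}
We have $A_k\lesssim\eta't^{-2}$ in $\I$, and $\|\one_\I A_n\|\lesssim\eta't^\rho$.
\end{lm}

\begin{proof}
Let $[f](t)$ be the norm of $y\mapsto f(t,ty)$ in either $C^k$ or $H^n$ of the ball $|y|\le\frac12$. If $(V+4/t)f=h$, then $V(t^4f)=t^4h$. Integrating along $V$ and using Lemma \ref{dil}, we get
\[
t^4[f](t)\lesssim[f](t_1)+\int_{t_1}^tz^4[h](z)\,dz .
\]
In $\I$ we have $u\sim t$ and $dx=t^2dy$. So Lemma \ref{lmnull} gives $[F]\lesssim\eta^2t^{-b}$, with $b=4$ for the $C^k$ norm and $b=3-\rho$ for the $H^n$ norm. The two equations \eqref{red1} then give in turn
\[
[\omega]\lesssim\eta't^{1-b},\qquad[E]\lesssim\eta't^{2-b}.
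\]
In the variables $(\ln t,y)$ the fields $Z$ have coefficients polynomial in $y$, and $tV=\partial_{\ln t}+3y\cdot\partial_y$. We can therefore eliminate the derivatives in $\ln t$ with the equation:
\[
|f|_l\lesssim\sum_{|I|\le l}|\partial_y^If|+t|h|_{l-1}.
\]
Applying this to $\omega$ and then to $E$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prpmetric}}

We have $\partial_t=\frac13(4S/t-V)$. With the second identity in \eqref{frame}, this shows that each $\partial_\mu$, and hence each $[V,Z]$, is a combination of $V$ and the fields $t^{-1}Z$ with coefficients polynomial in $y$. By induction, if $(V+c/t)f=h$ with $c$ constant, then in $\D$
\[
|VZ^If|\lesssim|h|_l+t^{-1}|f|_l\qquad(|I|\le l).
\]
Let $P=(t,x)\in\D$ with $t\ge4t_1$. For $t/4\le z_1\le z_2\le t$, Gronwall's lemma gives
\[
|f|_l(P_{z_2})\lesssim|f|_l(P_{z_1})+\int_{z_1}^{z_2}|h|_l(P_z)\,dz .
\]
We apply this to the equations \eqref{red1} and \eqref{par} in turn, and average over $z_1\in[t/4,t/2]$. For such $z_1$ we have $P_{z_1}\in\I$. With $M_l(P)=t^{-1}\int_{t/4}^{t/2}A_l(P_z)\,dz$, we obtain
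\begin{align}
|\omega|_l(P)&\lesssim t^{-1}M_l(P)+\int_{t/4}^t|F|_l(P_z)\,dz,\label{T1}\\
|E|_l(P)&\lesssim M_l(P)+\int_{t/4}^t(t-z)|F|_l(P_z)\,dz,\label{T2}\\
|E^\parallel|_l(P)&\lesssim M_l(P)+\int_{t/4}^t(t-z)|F^\parallel|_l(P_z)\,dz.\label{T3}
\end{align}
Now let $P\in\K$ and $t/4\le z\le t$. The function $z-r(P_z)$ is concave and is at least $1$ at both ends, so $P_z\in\K$. Moreover
\begin{equation}\label{cross}
u(P_z)=z\big(1-(z/t)^6|y|^2\big)\sim u(P)+t-z\ge1+t-z .
\end{equation}

\paragraph{Low order} We have $M_k\lesssim\eta't^{-2}$ by Lemma \ref{lminner}. By Lemma \ref{lmnull} and \eqref{cross},
\[
|F|_k(P_z)\lesssim\frac{\eta^2}{t(1+t-z)^3},\qquad|F^\parallel|_k(P_z)\lesssim\frac{\eta^2}{t^2(1+t-z)^2}.
\]
Inserting this in \eqref{T1}--\eqref{T3} gives \eqref{mlow}.

\paragraph{Top order} The map $x\mapsto(z/t)^4x$ has Jacobian comparable to $1$. So Minkowski's inequality gives $\|M_n\|\lesssim\eta't^\rho$ and, for $i=0,1$,
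\[
\Big\|\int_{t/4}^t(t-z)^i|F|_n(P_z)\,dz\Big\|\lesssim\eta^2t^{\rho-\frac12}\int_{t/4}^t(1+t-z)^{i-\frac32}dz\lesssim\eta^2t^{\rho+\frac{i-1}2}.
\]
This proves \eqref{mhigh}.

\paragraph{The integrated estimate} Let $H=t^{-1}\one_\I A_n+u|F^\parallel|_n$. By \eqref{T3} and \eqref{cross}, we have $|E^\parallel|_n(P)\lesssim\int_{t/4}^tH(P_z)\,dz$. Since $tp=\sqrt{tu}$, \eqref{cross} also shows that $\int_{t/4}^t(tp)^{-1}(P_z)\,dz\lesssim1$. By the Cauchy--Schwarz inequality,
\[
|E^\parallel|_n^2(P)\lesssim\int_{t/4}^t(tpH^2)(P_z)\,dz .
\]
We multiply by $u(P)^{-2}$ and integrate over the part of $\K$ between the times $t/2$ and $t$, first along the curves of $V$ and then over the set of curves. Along each curve, the integral of $u^{-2}$ is $O(1)$, by \eqref{cross} applied at its last point in this region. The Jacobians are comparable to $1$, so
\[
\int_{t/2}^t\big\|u^{-1}|E^\parallel|_n\big\|^2\lesssim\int_{t/8}^t\big\|(tp)^{\frac12}H\big\|^2 .
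\]
As $tp\,u^2\lambda^2=\eta^2/(tp)$, Lemma \ref{lmnull} gives
\[
tpH^2\lesssim\frac{\one_\I A_n^2}t+\eta^2\Big(\frac{|\ba\Phi|_n^2}{tp}+\frac{U^2}t\Big).
\]
Now \eqref{mflux} follows from Lemma \ref{lminner} and \eqref{boot2}.\qed

\subsection{Proof of Proposition \ref{prpcone}}

The symbol of \eqref{red2} at a covector with frame components $\zeta_\alpha$ is non-negative exactly when $\zeta_0\ge(\zeta_1^2+\zeta_2^2)^{1/2}$. By finite speed of propagation, $\Phi$ is supported in the causal future of $B(0,R)$ for the metric defined with the cut-off.

Consider a future causal curve of this metric, parametrized by $t$, with velocity $v$ and starting in $B(0,R)$. Initially $t-r\ge2$. In the strip $\frac32\le t-r\le2$ the cut-off equals $1$ and $|y|\ge R/t_0$. There the inequality $e^0(v)\ge\frac{x_j}re^j(v)$ gives
\[
\frac d{dt}(r-t)\le E^0(v)-\frac{x_j}rE^j(v)\lesssim|E^\parallel|\lesssim\frac{\eta'\ln t}{t^2}.
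\]
The right-hand side has integral $O(\eta')$, so the curve cannot cross the strip. This proves the inclusions.

In particular $F=0$ outside $\K$. For $P\in\D$, \eqref{cross} applied at the last point of the curve in $\K$ gives $\int_{t/4}^t(\one_\K u^{-2})(P_z)\,dz\lesssim1$. By Lemma \ref{lmnull}, the integrals of $|F|$ and of $|F(V,S)|$ along this curve are $O(\eta^2/t)$. Then \eqref{mext} follows from \eqref{T1}, \eqref{T2}, \eqref{omS} and Lemma \ref{lminner}.\qed

\section{$L^\infty$ estimates}\label{seclinf}

\subsection{The flat wave equation}

We need an estimate of the type introduced by Kubo and Kubota \cite{kk}. Conformal inversion, in the spirit of \cite{ch}, reduces it to H\"older's inequality.

\begin{lm}\label{lmflat}
Let $f$ be a $C^2$ function on $\{t\le T\}$ supported in $\K$. If $|\Box f|\le t^{-\frac{21}{10}}u^{-\frac32}$, then $|f|\lesssim(tu)^{-\frac12}$.
\end{lm}

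\begin{proof}
Let $\tau(t,x)=|t^2-r^2|^{1/2}$, so that $\tau=\sqrt{tu}$ in $\K$. The fundamental solution gives
\[
|f(P)|\le\int_{\K\cap\{t\le T\}}\frac{|\Box f(Q)|}{\tau(P-Q)}\,dQ .
\]
The inversion $Q^*=Q/\tau(Q)^2$ maps $\K$ into $\{r\le t\le1\}$. It satisfies $dQ=\tau(Q)^6dQ^*$ and $\tau(P-Q)=\tau(P)\tau(Q)\tau(P^*-Q^*)$. Hence
\[
\tau(P)|f(P)|\le\int\frac{(t^{2/5}u)(Q)}{\tau(P^*-Q^*)}\,dQ^* .
\]
Since $21/11<2$, we have $1/\tau\in L^{21/11}_{\rm loc}$. It remains to check that the numerator is in $L^{21/10}(dQ^*)$. At fixed $t$ we have $r\,|dr|=\frac t2|du|$, so
\[
\int_\K(t^{\frac25}u)^{\frac{21}{10}}(tu)^{-3}dQ\lesssim\int_1^\infty t^{-\frac{29}{25}}\int_1^tu^{-\frac9{10}}du\,dt<\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prplinf}}

By duality, $X_\alpha^\mu=\delta_\alpha^\mu-E^\mu(X_\alpha)$. The equation $\Box_g\phi=0$ reads $\partial_\mu(\det e\;\Phi^\alpha X_\alpha^\mu)=0$. Therefore $\Box\phi=\partial_\mu W^\mu$, where
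\[
W^\mu=m^{\mu\nu}\partial_\nu\phi-\det e\;\Phi^\alpha X^\mu_\alpha=(1-\det e)\Phi^\mu+m^{\mu\nu}\Phi_\alpha E^\alpha_\nu+\det e\;\Phi^\alpha E^\mu(X_\alpha).
\]
Each of the three terms of $\ell_\mu W^\mu$ contains a good factor, because
\[
\ell_\mu\Phi^\mu=-p^2\Phi_0-y^j\ba\Phi_j,\qquad\Phi_\alpha E^\alpha=\Phi_0\,\ell_\alpha E^\alpha+\ba\Phi_jE^j,\qquad\ell_\alpha E^\alpha=E^0-y_jE^j .
\]
Thus $|W|_k\lesssim|E|_k\lambda$ and $|\ell_\mu W^\mu|_k\lesssim(|E^\parallel|_k+p^2|E|_k)\lambda$. By \eqref{frame} and \eqref{mlow},
\begin{equation}\label{boxlow}
|\Box\phi|_{k-1}\lesssim u^{-1}|\ell_\mu W^\mu|_k+t^{-1}|W|_k\lesssim\eta^2t^{-\frac52+\rho}u^{-\frac32}.
\end{equation}
We need two more derivatives. Since $|\partial\phi|_n\lesssim U$, the inequality \eqref{ks} gives the crude bound
\begin{equation}\label{boxhigh}
|\Box\phi|_{n-3}\lesssim u^{-1}|\partial\phi|_{n-2}\lesssim\eta\,t^{-\frac12+\rho}u^{-\frac32}.
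\end{equation}

We interpolate between these two bounds near a point of $\K$ with $t\ge t_2$. We use the coordinates $(\ln t,y)$ if $|y|\le\frac12$, and $(\ln t,\ln p,\theta)$ otherwise. In the latter,
\[
S=\partial_{\ln t},\qquad y^jL_j=|y|^2(\partial_{\ln t}-\partial_{\ln p}),\qquad y_1L_2-y_2L_1=\Omega=\partial_\theta .
\]
In both cases the point lies in a coordinate box of fixed small size, between the times $t/2$ and $t$. On this box $t$ and $u$ vary by bounded factors, and $|\cdot|_l$ is equivalent to the sum of the coordinate derivatives of order at most $l$. The bounds \eqref{boxlow} and \eqref{boxhigh} hold on the whole box, since $\phi=0$ outside $\K$. We apply \eqref{lk} with $\kappa=2/(n-k-2)$, which is at most $2/11$ because $n\ge26$. We obtain
\[
|\Box\phi|_{k+1}\lesssim\eta^{2-\kappa}t^{-\frac52+2\kappa+\rho}u^{-\frac32}\le\eta^{\frac32}t^{-\frac{21}{10}}u^{-\frac32}.
\]
The function $\Box Z^I\phi$ is a combination of the $Z^{I'}\Box\phi$ with $|I'|\le|I|$. We cut off $Z^I\phi$ near $t_0$, use \eqref{local} for $t\le t_2$, and apply Lemma \ref{lmflat}. This gives $|\phi|_{k+1}\lesssim\eta'(tu)^{-\frac12}$.

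Finally $\Phi_\alpha=X_\alpha\phi$ and $t\ba\Phi_j=L_j\phi-\Phi_\alpha E^\alpha(L_j)$. Since $|E|_k\le1/t\le p^2$, we get
\[
|\Phi|_k\lesssim u^{-1}|\phi|_{k+1},\qquad|\ba\Phi|_k\lesssim t^{-1}|\phi|_{k+1}+|E|_k|\Phi|_k\lesssim p^2u^{-1}|\phi|_{k+1},
\]
which completes the proof.\qed

\section{Weighted energy estimate}\label{secenergy}

\subsection{Commutation}

Write the flat operator $\Phi\mapsto(\partial^\alpha\Phi_\alpha,\ \partial_\alpha\Phi_\beta-\partial_\beta\Phi_\alpha)$ as $\mathcal P=\mathcal P^\alpha\partial_\alpha$, with constant matrices $\mathcal P^\alpha$. The system \eqref{matter} says that $\mathcal P^\alpha X_\alpha\Phi$ is a sum of products $\omega(X)\Phi$. Let $\mathcal L_Z$ act on $\Phi$ as on the one-form $\Phi_\alpha dx^\alpha$. Then $\mathcal L_Z=Z+c_Z$ and $\mathcal P\mathcal L_Z=(Z+c'_Z)\mathcal P$, with constant matrices $c_Z$ and $c'_Z$.

\begin{lm}\label{lmcomm}
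Let $|I|\le n$, $\Psi=\mathcal L_Z^I\Phi$ and $f=\mathcal P^\alpha X_\alpha\Psi$. For $t\ge t_2$ we have
\[
\int_{t/2}^t\|t^{\frac12}f\|^2\lesssim\eta^4t^{2\rho}.
\]
\end{lm}

\begin{proof}
By \eqref{frame},
\[
X_\alpha-\partial_\alpha=-\frac1u\,\ell_\mu E^\mu(X_\alpha)\,(S-y^jL_j)-\frac1tE^j(X_\alpha)L_j .
\]
Let $h$ denote a coefficient of a field $Z$ in this formula, or a component of $\omega(X)$. Set
\[
b_l=u^{-1}|E^\parallel|_l+t^{-1}|E|_l+|\omega|_l .
\]
By \eqref{mlow}, we have $|h|_k\lesssim b_k\lesssim\eta/t$ and $|h|_n\lesssim b_n+b_k|E|_n\lesssim b_n$.

We apply $(Z+c_Z')^I$ to the equation for $\Phi$. The terms with $|I|+1$ derivatives of $\Phi$ are the same as in $\mathcal P^\alpha X_\alpha\Psi$, because the fields $Z$ span a Lie algebra. So $f$ is a sum of terms $Z^{I_1}h\,Z^{I_2}\Phi$ with $|I_1|,|I_2|\le n$ and $|I_1|+|I_2|\le n+1$. One of the two orders is at most $k$. Hence $|f|\lesssim\eta t^{-1}U+\lambda b_n$, and
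\[
t|f|^2\lesssim\eta^2(t^{-1}U^2+b_n^2).
\]
We conclude with \eqref{boot2}, \eqref{mhigh} and \eqref{mflux}.
\end{proof}

\subsection{Proof of Proposition \ref{prpenergy}}

The quantities $X_0\Psi_0-\sum_jX_j\Psi_j$ and $X_0\Psi_j-X_j\Psi_0$ are, up to sign, components of $f$. Let
\[
\mathcal J=\tfrac12|\Psi|^2X_0-\sum_j\Psi_0\Psi_jX_j,\qquad w=t^{-\rho}\exp(-\rho p/2),
\]
where $|\Psi|$ is the Euclidean norm. The exponential is a ghost weight in the sense of Alinhac \cite{al}. We have
\[
\partial_\mu(w\mathcal J^\mu)=\mathcal J^\mu\partial_\mu w+O\big(w|f||\Psi|+w|\partial E||\Psi|^2\big).
\]
Since $\partial_tp=|y|^2/(tp)$ and $\partial_jp=-y_j/(tp)$, the flat part of $-\mathcal J^\mu\partial_\mu w$ is
\[
\frac{\rho w}{2t}\Big(|\Psi|^2+\frac{|y|^2|\Psi|^2+2y^j\Psi_0\Psi_j}{2p}\Big)
=\frac{\rho w}{2t}\Big(|\Psi|^2-\frac p2(\Psi_1^2+\Psi_2^2)+\frac{|\ba\Psi|^2}{2p}\Big)
\ge\frac{\rho w}4\Big(\frac{|\Psi|^2}t+\frac{|\ba\Psi|^2}{tp}\Big),
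\]
where $\ba\Psi_j=\Psi_j+y_j\Psi_0$. The rest of $\mathcal J^\mu\partial_\mu w$ is $O(w|E||\Psi|^2)$, because $tp\ge1$. As $|E|+|\partial E|\lesssim\eta/t$, the terms involving $E$ are absorbed for small $\eta$.

We have $\mathcal J^0\sim|\Psi|^2$, and $\Psi$ is supported in $\K$. We integrate from $t_2$ to $t$, apply Young's inequality to $|f||\Psi|$, and sum Lemma \ref{lmcomm} over dyadic intervals. This gives
\[
t^{-\rho}\|\Psi\|^2+\int_{t_2}^t\big\|t^{-\frac\rho2}(tp)^{-\frac12}\ba\Psi\big\|^2\lesssim\ep^2+\int_{t_2}^t\big\|t^{\frac{1-\rho}2}f\big\|^2\lesssim\ep^2+\eta^4t^\rho .
\]
We multiply by $t^\rho$ and sum over $|I|\le n$.

It remains to return to $\Phi$. Clearly $|\Phi|_n\lesssim\sum_I|\mathcal L_Z^I\Phi|$. For the good components, we have $t\ba\Psi_j=\Psi(L_j)$ and $\Psi(\Omega)=y_1\Psi(L_2)-y_2\Psi(L_1)$. Moreover $Z(\Psi(Z'))=(\mathcal L_Z\Psi)(Z')+\Psi([Z,Z'])$, and commutation with $Z$ preserves the span of $L_1,L_2,\Omega$. Hence $|\ba\Phi|_n\lesssim\sum_I|\ba{\mathcal L_Z^I\Phi}|$, and the proposition follows.\qed

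\appendix

\section{The exterior region}\label{ext}

Outside $C$ the curvature vanishes, so there is no evolution problem to solve. We use developing maps, as is usual in $2+1$ gravity (see \cite{djh,me}).

\begin{prp}\label{prpext}
The restriction to $\{r\le3t/2\}$ of the global solution on $\D$ extends to a development of the data on $\{t\ge t_0\}$. It satisfies $|g-m|\lesssim\ep$ and is future causally geodesically complete. On $\bar C$ we have $\phi=0$, and there are coordinates in which $g=\mathring g$ and \eqref{main3} holds.
\end{prp}

\begin{proof}
If $(e,\omega)$ solves \eqref{cartan} with $F=0$ on a simply connected set, we can solve
\[
d\Lambda=\Lambda\omega,\qquad dY=\Lambda e,
\]
with $\Lambda$ a Lorentz matrix. The developing map $Y$ is a local isometry into Minkowski space, unique up to a Poincar\'e transformation. The same construction applies along a surface. Our sets retract onto a circle, so we let $\theta$ run over $\R$. Then $Y(\theta+2\pi)=\mathcal H\,Y(\theta)$, where the Poincar\'e transformation $\mathcal H$ is the holonomy. All estimates below are for $\theta$ in a fixed bounded interval.

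\emph{Step 1: the model.} With our origin of time, $q=r-t+t_0$. Let $c=R/(8t_0)$ and $\mathcal U=\{r>c(1+|t|)\}$. On $\mathcal U$ the metric $\mathring g$ has the orthonormal coframe
\[
e^0=dt+\tfrac12J\,d\theta,\qquad e^r=dr+\tfrac12J\,d\theta,\qquad e^\theta=(r+aq)\,d\theta .
\]
Its connection is $\omega^\theta{}_r=(1+a)\,d\theta$, $\omega^\theta{}_0=-a\,d\theta$, $\omega^r{}_0=0$, which is flat. Rotating by the angle $\theta$, we get a coframe $\mathring e=dx+O(\ep)$ whose connection is $\mathring\omega=O(\ep)\,d\theta$, with coefficients depending only on $\theta$. So there is a developing map $\mathring Y$ with
\begin{equation}\label{dev}
|\mathring\Lambda-\mathrm{Id}|+|d\mathring Y-\mathrm{Id}|\lesssim\ep,\qquad|\mathring Y(P)-P|\lesssim\ep r .
\end{equation}

\emph{Step 2: the initial slice.} On $\Sigma=\{t=t_0,\ r>R\}$ the connection defined by the data is flat, by the constraint equations (see Appendix \ref{ini}). Let $e$ be obtained by orthonormalizing $\mathring e$ with respect to $g$. By Definition \ref{data}, along $\Sigma$,
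\[
|e-\mathring e|+r|\omega-\mathring\omega|\lesssim\ep r^{-1-\delta}.
\]
We have $d(\Lambda\mathring\Lambda^{-1})=\Lambda(\omega-\mathring\omega)\mathring\Lambda^{-1}$. Integrating along rays and circles, we see that $\Lambda\mathring\Lambda^{-1}$ has a limit as $r\to\infty$, independent of $\theta$. We normalize this limit to be the identity. Then $|\Lambda-\mathring\Lambda|+|dY-d\mathring Y|\lesssim\ep r^{-1-\delta}$. In the same way we normalize $Y$ so that
\begin{equation}\label{close}
|Y-\mathring Y|\lesssim\ep r^{-\delta}\quad\text{on }\Sigma .
\end{equation}
Now compare the angles $\theta$ and $\theta+2\pi$ as $r\to\infty$. The bound on $\Lambda-\mathring\Lambda$ shows that the two holonomies have the same linear part, and then \eqref{close} shows that they are equal.

\emph{Step 3: the flat part of $\D$.} By \eqref{mext}, curves of coordinate speed at most $\frac12$ are time-like. So $r\ge2c(1+t)$ on $\D\setminus C$, and moving down along $\partial_t$ we never enter $C$. From a point of $\D\setminus C$, go down until $\Sigma$ or the cone $r=2t$ is reached. In the second case continue along $S$ down to $\Sigma$. These paths retract $\D\setminus C$ onto $\Sigma\cap\D$. Hence $\phi=0$ on $\D\setminus C$, and $Y$ extends to this set with the same holonomy.

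The paths have length $O(r)$, and the integral of $|\omega|$ along them is $O(\ep)$. Indeed, by \eqref{mext}, we have $|\omega|\lesssim\ep/t$ on the first part, where $t$ varies by a bounded factor, and $|\omega(S/t)|\lesssim\ep/t^2$ on the second. So $Y$ also satisfies \eqref{dev}.

Let $P\in\Sigma\cup(\D\setminus C)$. The ball of centre $P$ and radius $r/4$ lies in $\mathcal U$. By \eqref{dev}, it contains exactly one point $\psi(P)$ such that $\mathring Y(\psi(P))=Y(P)$. The map $\psi$ is single-valued because the holonomies agree, and
\begin{equation}\label{psi}
|\psi(P)-P|\lesssim\ep r,\qquad|d\psi-\mathrm{Id}|\lesssim\ep .
\end{equation}
On $\D\setminus C$ we have $g=\psi^*\mathring g$. On $\Sigma$, the map $\psi$ realizes the given first and second fundamental forms, and $|\psi(P)-P|\lesssim\ep$ by \eqref{close}.

\emph{Step 4: gluing.} Let $\zeta(r/t)$ be a cut-off, equal to $0$ for $r/t\le\frac32$ and to $1$ for $r/t\ge\frac74$. On $\bar C=\{t\ge t_0\}\setminus C$ we set
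\[
\tilde\psi(t,x)=(1-\zeta)\,\psi(t,x)+\zeta\,\big(\psi(t_0,x)+(t-t_0,0)\big).
\]
This map satisfies \eqref{psi}, and it equals $\psi$ on $\Sigma$ and for $r\le3t/2$. For $r\ge t$ we define $g=\tilde\psi^*\mathring g$ and $\phi=0$. This agrees with the interior solution for $t\le r\le3t/2$. We obtain a classical solution of \eqref{sys} on $\{t\ge t_0\}$ which induces the given data. It satisfies $|g-m|\lesssim\ep$, so the slices $t=\mathrm{const}$ are Cauchy hypersurfaces.

\emph{Step 5: the exterior chart.} Two points $P,Q\in\bar C$ at Euclidean distance $d$ are joined in $\bar C$ by a path of length $O(d)$. If $t(P)\ge t_0+4d$, take the time-like segments from $P-(4d,0)$ to $P$ and to $Q$. Otherwise go down to $\Sigma$ and join the two points there. By \eqref{psi}, $\tilde\psi$ is therefore injective. We define $(t',x')$ by $\tilde\psi=(t'+t_0,x')$. In these coordinates $g=\mathring g$.

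On $\Sigma$ we have $t'=O(\ep)$ and $q'=r+O(\ep)$. The function $t'$ increases along $\partial_t$. The gradient of $q'$ is null, so $q'$ is constant along its integral curves. Followed to the past, these curves stay in $\bar C$ and reach $\Sigma$. Hence $t'\ge-O(\ep)$ and $q'\ge R/2$ on $\bar C$.

It follows that $g-\ga=\mathring g-\ga$ is supported where $|q'|\lesssim1$ and $r'\sim1+t'$. Its components are sums of terms $r'^{-i}f(q')h(\theta')$, with $i\in\{1,2\}$, $f$ smooth and $\|h\|_{H^{N+1}}\lesssim\ep$. On this support, all the derivatives of $q'$, $\theta'$ and $\ln r'$ by the Minkowski vector fields are bounded. This proves \eqref{main3}.

\emph{Step 6: completeness.} A future causal geodesic eventually stays in $C$ or in $\bar C$. Each of these sets has an orthonormal coframe equal to $dx+O(\ep)$ whose connection is $O(\ep/t)$, namely $e$ and $\tilde\psi^*\mathring e$. Let $v^0$ be the time component of the affine velocity in this coframe. The geodesic equation gives $|\frac d{dt}\ln v^0|\lesssim\ep/t$. So $v^0$ grows more slowly than $t^{1/2}$, and the affine length, which is comparable to $\int dt/v^0$, is infinite.
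\end{proof}

\section{Regularity of the initial data}\label{ini}

\begin{proof}[Proof of Lemma \ref{lmini}]
On $B_0$ we have $\|g-m\|_{H^n}+\|\partial_tg\|_{H^{n-1}}\lesssim\ep$. Orthonormalizing $dx$ gives a coframe for which $E$ and $\Phi$ are $O(\ep)$ in $H^n$, and $\omega_j$ is $O(\ep)$ in $H^{n-1}$. The pull-back of the first equation in \eqref{cartan} holds because the connection has no torsion. By double duality, the curvature evaluated on $(\partial_1,\partial_2)$ consists of the normal components of the Einstein tensor. So the pull-back of the second equation is the system of constraint equations.

It remains to gain one derivative on $\omega_j$. We do this by passing to the radial gauge. By Lemma \ref{dil} and the contraction principle in the algebra $H^{n-1}(B_0)$, the equation
\[
\Lambda(x)=\mathrm{Id}+\int_0^1\Lambda(cx)\,x^j\omega_j(cx)\,dc
\]
has a solution with $\|\Lambda-\mathrm{Id}\|_{H^{n-1}}\lesssim\ep$. It is the parallel transport along rays, so it is a Lorentz matrix. The coframe $\Lambda e$ has the connection $\omega'=(\Lambda\omega-d\Lambda)\Lambda^{-1}$, and $x^j\omega'_j=0$. Contracting the curvature equation with $x^i\partial_i$ gives $(x^i\partial_i+1)\omega_j'=x^i\Lambda F(\partial_i,\partial_j)\Lambda^{-1}$, that is,
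\[
\omega_j'(x)=\int_0^1c\,x^i\big(\Lambda F(\partial_i,\partial_j)\Lambda^{-1}\big)(cx)\,dc .
\]
We have $\|F\|_{H^n}\lesssim\ep^2$. By Lemma \ref{dil}, $\omega'$ is $O(\ep)$ in $H^{n-1}$. Then $d\Lambda=\Lambda\omega-\omega'\Lambda$ shows that $\|\Lambda-\mathrm{Id}\|_{H^n}\lesssim\ep$, and the same formula now bounds $\omega'$ in $H^n$. The coframe $\Lambda e$ has all the required properties.
\end{proof}

\end{document}
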